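\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hp}{\mathbb H}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\im}{Im}

\title{The Six Types of Plancherel-Rotach Asymptotics\\ at the Largest Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all scaling limits of the largest zeros of orthogonal polynomials on the real line. We assume only that consecutive degrees converge to distinct points on a common scale, and that the zeros are not attracted to isolated mass points. There are six types of limit: the zeros of the Airy, Bessel and Macdonald functions, of the Bessel function as a function of its order, of the Hahn-Exton $q$-Bessel function, and of an extension of the Ramanujan function. All six occur. For exponentially growing scales we also prove a converse of the theorems of Ismail and Li. With one exception, convergence of the largest zeros alone forces convergence of the scaled recurrence coefficients.
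\end{abstract}

\section{Introduction}

Ismail \cite{I} discovered that the $q^{-1}$-Hermite, $q$-Laguerre and Stieltjes-Wigert polynomials are described near their largest zeros by the Ramanujan function
\begin{equation}\label{Aq}
A_q(w)=\sum_{l=0}^\infty\frac{q^{l^2}(-w)^l}{(q;q)_l},\qquad A_q(w/q)=A_q(w)-wA_q(qw).
\end{equation}
Ismail and Li \cite{IL} then obtained the same limit for two classes of recurrence relations with exponentially growing coefficients. The corresponding limit is the Airy function for Hermite polynomials and a Bessel function for Jacobi polynomials \cite{Sz}. It is natural to ask why these functions appear, and which others can.

Most of the literature goes from hypotheses on a weight or a recurrence to one particular limit. Airy asymptotics were derived from the weight by Deift et al.\ \cite{D}, and from the recurrence by Wang and Wong \cite{WW}. Dai, Ismail and Wang \cite{DIW} applied the latter method to indeterminate moment problems. Aptekarev \cite{A} and Tulyakov \cite{T} studied Bessel asymptotics at a finite endpoint. Bornemann \cite{B} explained the appearance of the Airy and Bessel kernels for Sturm-Liouville operators whose coefficients scale regularly.

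The closest classification theorem known to us is that of Eichinger, Luki\'c and Woracek \cite{ELW}. For determinate moment problems they characterize the limits of Christoffel-Darboux kernels at a fixed point under regularly varying scaling. At an endpoint this gives the Bessel kernels. Eichinger, Kheifets, Luki\'c and Yuditskii \cite{EKLY} showed that fractal measures can produce limit cycles instead of limits. Since the point is fixed, these results do not cover the Airy or the Ramanujan function.

The letter $q$ always denotes a number in $(0,1)$. We consider arbitrary monic orthogonal polynomials,
\begin{equation}\label{rec}
p_{n+1}(x)=(x-b_n)p_n(x)-a_n^2p_{n-1}(x),\qquad p_{-1}=0,\quad p_0=1,
\end{equation}
with $a_n>0$ and $b_n\in\R$. Their zeros are $x_{n,1}>x_{n,2}>\dots>x_{n,n}$.

As a model, let $a_n=aq^{-n}$ and $b_n=bq^{-n}$. The polynomials $F_n(w)=(q^nw)^np_n(q^{-n}/w)$ satisfy
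\[
F_{n+1}(w/q)=(1-bw)F_n(w)-a^2w^2F_{n-1}(qw).
\]
Their limit must therefore be the unique power series $F(w)=F(w;a,b\,|\,q)$ with
\begin{equation}\label{F}
F(w/q)=(1-bw)F(w)-a^2w^2F(qw),\qquad F(0)=1.
\end{equation}
The two cases treated in \cite{IL} are
\begin{equation}\label{two}
F(w;a,0\,|\,q)=A_{q^2}(a^2w^2),\qquad F(w;\sqrt q,1+1/q\,|\,q^2)=A_q(w).
\end{equation}

Our aim is to show that an equation of this kind, or a differential analogue, governs the largest zeros even when nothing is assumed about $a_n$, $b_n$ or the measure. The result is a counterpart for orthogonal polynomials of the Fisher-Tippett-Gnedenko theorem on extreme values \cite{G}. The main difficulty arises when the limits of the largest zeros accumulate at a finite point, as they do in the model. The hypothesis then says nothing about the zeros beyond that point. We recover the missing information by analytic continuation through it.

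\section{Main Results}

We assume that for some real $A_n$ and positive $B_n$,
\begin{equation}\label{H1}
\lim_{n\to\infty}\frac{x_{n,k}-A_n}{B_n}=\xi_k\in\R\quad(k\ge1),\qquad \xi_1>\xi_2>\cdots,
\end{equation}
and that
\begin{equation}\label{H2}
\frac{B_{n+1}}{B_n}\to\kappa\in(0,\infty),\qquad \frac{A_{n+1}-A_n}{B_n}\to\delta\in\R .
\end{equation}
Given \eqref{H1}, condition \eqref{H2} says exactly that the largest zeros of $p_{n+1}$ also have distinct finite limits on the scale of $p_n$. Finally we assume
\begin{equation}\label{H3}
\lim_{n\to\infty} x_{n,1}=\lim_{n\to\infty} x_{n,2}\in(-\infty,\infty].
\end{equation}
If \eqref{H3} fails, then $A_n$ and $B_n$ converge, and the $\xi_k$ are merely rescaled mass points of the measure.

\begin{thm}\label{main}
Assume \eqref{H1}--\eqref{H3}. After an increasing affine change of variable, the $\xi_k$ are the zeros of one of the following functions.

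If $\kappa=1$ and $\delta=0$:
\begin{itemize}
\item[\rm I.] $\Ai(z)$;
\item[\rm II.] $z^j\,{}_0F_1(-;\nu+1;z)$, with $\nu>-1$ and $j\in\{0,1\}$;
\item[\rm III.] $K_{i\nu}(2\sqrt z)$ on $z>0$, with $\nu>0$.
\end{itemize}

If $\kappa=1$ and $\delta\ne0$:
\begin{itemize}
\item[\rm IV.] $\displaystyle a^{-z}J_z(2a)=\sum_{l=0}^\infty\frac{(-a^2)^l}{l!\,\Gamma(z+l+1)}$, with $a\ge0$.
\end{itemize}

If $\kappa=q<1$:
\begin{itemize}
\item[\rm V.] $\displaystyle z^j\sum_{l=0}^\infty\frac{q^{l(l+1)/2}z^l}{(q;q)_l(cq;q)_l}$, with $0\le c<1/q$ and $j\in\{0,1\}$.
\end{itemize}

If $\kappa=1/q>1$:
\begin{itemize}
\item[\rm VI.] $F(1/z;a,b\,|\,q)$ on $z>0$, with $a\ge0$ and $b>-2a/\sqrt q$; or $A_q(1/z)$, which by \eqref{two} belongs to the same family with base $q^2$.
\end{itemize}
Conversely, every function in the list (with $j=0$ in {\rm II} and {\rm V}) arises from some sequence of orthogonal polynomials.
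\end{thm}

The case $j=1$ allows for one zero that approaches the endpoint faster than the others. Hurwitz's theorem turns Theorem~\ref{main} into a statement about Plancherel-Rotach formulas with arbitrary normalizing factors. For entire limits it reads as follows.

\begin{cor}
Assume \eqref{H2} and \eqref{H3}, and let $(x_{n,1}-A_n)/B_n$ be bounded. Suppose that $p_n(A_n+B_nz)/G_n(z)\to f(z)$ locally uniformly in $\C$, where $G_n$ is analytic and zero-free on each disc for large $n$. If $f$ has infinitely many zeros, all simple, then $f$ is of type {\rm I, II, IV} or {\rm V}, up to a zero-free factor and an affine change of variable.
\end{cor}

Type VI comes from the next theorem. Part (i) is the easy direction. For positive recurrence coefficients it contains the limit theorems of \cite{IL}.

\begin{thm}\label{expo}
Let $B_{n+1}/B_n\to1/q$ and $A_n=0$.

{\rm(i)} If $a_n/B_n\to a$ and $b_n/B_n\to b$, then
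\[
\lim_{n\to\infty}(B_nz)^{-n}p_n(B_nz)=F(1/z;a,b\,|\,q)
\]
locally uniformly in $\overline\C\setminus\{0\}$, and \eqref{H1} holds if and only if $b>-2a/\sqrt q$.

{\rm(ii)} Conversely, suppose that \eqref{H1} holds. Then either $a_n/B_n$ and $b_n/B_n$ have finite limits, or $\liminf b_n/B_n=-\infty$ and the $\xi_k$ are the zeros of $A_q(\gamma/z)$ for some $\gamma>0$.
\end{thm}

We do not know whether \eqref{H2} can be dropped from Theorem~\ref{main}. Bessel and $q$-Bessel functions are known characteristic functions of particular Jacobi matrices; see \v Stampach and \v S\v tov\'\i\v cek \cite{SS1,SS2}. What is new here is that the list is complete.

\section{Proof of Theorem~\ref{main}}

Put $g_n(z)=A_n+B_nz$ and $L(z)=\delta+\kappa z$, so that $g_n^{-1}g_{n+1}\to L$. Interlacing of zeros gives
\begin{equation}\label{inter}
L\xi_1\ge\xi_1\ge L\xi_2\ge\xi_2\ge\cdots.
\end{equation}
Let $\xi_\infty=\lim\xi_k$ and $D=\C\setminus(-\infty,\xi_\infty]$, with $D=\C$ if $\xi_\infty=-\infty$.

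A \emph{Herglotz function} is an analytic map of the upper half-plane $\Hp$ into $\Hp\cup\R$, extended by reflection. These functions form a normal family. A sequence converging in $\Hp$ to a finite limit also converges across any open real interval on which its members are real and analytic. A nonconstant Herglotz function has positive derivative on such an interval, and its poles are simple.

\subsection{The Limiting String}

Until Section~\ref{fe} we assume that $L$ is the identity. We use the elementary theory of Krein strings \cite{KK}. Rescaling of strings and canonical systems is an established method; see \cite{KW,ELW}.

First note that all the limits $\lim_n x_{n,k}$ are equal. If the limit in \eqref{H3} is finite, this holds because $B_n\to0$. Otherwise the Jacobi matrix is unbounded above, and stays so after deleting finitely many rows and columns. There are then arbitrarily many vectors with separated finite supports and large Rayleigh quotients, so every $x_{n,k}\to\infty$. In both cases, for fixed $N$,
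\begin{equation}\label{past}
\limsup_{n\to\infty}g_n^{-1}(x_{N,1})\le\xi_\infty .
\end{equation}

Fix $z_0>\xi_1$. Let $P_j$ be the orthonormal polynomials, and for large $n$ put $E=g_n(z_0)$. With a constant $c=c(n)>0$, define points $s_0<\dots<s_n=0$ and a measure $m_n$ by
\[
s_{j+1}-s_j=\frac{c}{a_{j+1}P_j(E)P_{j+1}(E)},\qquad m_n=\frac{B_n}{c}\sum_{j<n}P_j(E)^2\delta_{s_j}.
\]
Let $u_n(s,z)$ equal $1$ for $s\le s_0$, equal $P_j(g_nz)/P_j(E)$ at $s_j$, and be linear in between. The recurrence relation becomes
\[
u_n''=(z-z_0)u_n\,m_n .
\]
Denote the zeros of $u_n(s,\cdot)$ by $\la_1^n(s)>\la_2^n(s)>\cdots$, and set the missing ones equal to $-\infty$. They increase continuously with $s$, and $\la_k^n(s_j)=g_n^{-1}(x_{j,k})$. The numbers $z_0-\la_k^n(s)$ are the min-max values of $\int v'^2/\int v^2dm_n$ on $(-\infty,s)$ under the condition $v(s)=0$.

Fix $\xi_*\in(\xi_3,\xi_2)$ and choose $c$ so that $\la_2^n(-1)=\xi_*$. The test function $\min(|\cdot|,|s|)$ on $(-\infty,0)$ gives the Kac-Krein bound
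\begin{equation}\label{mass}
|s|\,m_n(-\infty,s]\le(z_0-\la_1^n(0))^{-1}\le C .
\end{equation}
The next lemma prevents the limit string from degenerating. Its proof uses the IMS localization formula \cite{Si}.

\begin{lem}\label{loc}
Let $\sigma_1<\sigma_2<\sigma_3\le0$ and $r=(\sigma_3-\sigma_1)/(\sigma_3-\sigma_2)$. If $\la_2^n(\sigma_1)>\la_3^n(\sigma_3)$, then
\[
z_0-\la_2^n(\sigma_2)\le\Big(1+\frac{\pi^2}{\log^2r}\Big)\big(z_0-\la_2^n(\sigma_3)\big).
\]
\end{lem}

\begin{proof}
Put $\mu=z_0-\la_2^n(\sigma_2)$. The solution $u_n(\cdot,\la_2^n(\sigma_1))$ has its second zero at $\sigma_1$ and no zero in $(\sigma_1,\sigma_3)$. Hence $\int v'^2\ge\mu\int v^2dm_n$ for $v\in H^1_0(\sigma_1,\sigma_3)$.

Let $\phi=0$ on $(-\infty,\sigma_1]$ and $\phi=\pi/2$ on $[\sigma_2,\sigma_3]$, with $\phi$ linear in $\log(\sigma_3-s)$ in between. Choose $v\ne0$ in the span of the first two eigenfunctions on $(-\infty,\sigma_3)$, so that $v\cos\phi$ is orthogonal in $L^2(m_n)$ to the first eigenfunction on $(-\infty,\sigma_2)$. By Hardy's inequality,
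\begin{align*}
\mu\int v^2dm_n&\le\int\big((v\cos\phi)'^2+(v\sin\phi)'^2\big)\\
&=\int(v'^2+\phi'^2v^2)\le\Big(1+\frac{\pi^2}{\log^2r}\Big)\int v'^2 .
\end{align*}
Finally, $\int v'^2\le(z_0-\la_2^n(\sigma_3))\int v^2dm_n$.
\end{proof}

\begin{lem}\label{string}
There are an interval $I=(s_-,0)$, a locally finite measure $m\ge0$, and solutions $\psi(\cdot,z)$ of
\begin{equation}\label{str}
\psi''=(z-z_0)\psi\,m,
\end{equation}
analytic in $z\in D$, with the following properties for $s\in I$.
\begin{itemize}
\item[\rm(a)] The zeros of $\psi(s,\cdot)$ are simple, and are the points $\la_k(s)=A(s)+B(s)\xi_k$, where $B(s)>0$ and $\la_k(s)\le\xi_k$.
\item[\rm(b)] If $s$ is not an atom of $m$, then $M_s=\psi_s/\psi$ is a Herglotz function of $z$, and $M_s(z_0)=0$.
\item[\rm(c)] $A'$ and $B'$ are continuous and locally of bounded variation, and $\la_k'>0$ for $k\ge2$.
\item[\rm(d)] If $\xi_\infty=0$, then $A=0$ and $B$ maps $I$ onto $(0,1)$.
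\end{itemize}
\end{lem}

\begin{proof}
By \eqref{mass} and Helly's theorem, along a subsequence $m_n\to m$ vaguely and $\la_k^n\to\la_k$ pointwise on $(-\infty,0)$. Let $I$ be the interior of $\{s<0:\la_2(s)>\xi_\infty\}$. It contains $(-1,0)$.

For $s\in I$ define $j=j(n)$ by $s_j\le s<s_{j+1}$. Then $j\to\infty$ by \eqref{past}. Since $L$ is the identity, $\la_k^n(s)=g_n^{-1}g_j(\xi_k+o(1))$. The slopes of $g_n^{-1}g_j$ are bounded, because $\la_1^n(s)-\la_2^n(s)$ is. They stay away from $0$, since otherwise $\la_2(s)=\la_k(s)\le\xi_k$ for all $k$. Thus $\la_k(s)=A(s)+B(s)\xi_k$ with $B(s)>0$.

Lemma~\ref{loc} with $\sigma_1=-1$ and $\sigma_3=0$ gives $\la_2(0-)=\xi_2$. An affine map which fixes $\xi_k$ and increases neither $\xi_{k-1}$ nor $\xi_{k+1}$ is the identity. Hence $A(0-)=0$ and $B(0-)=1$.

Fix a non-atom $s_*\in I$. The Herglotz function $u_n'(s_*-,z)/u_n(s_*,z)$ vanishes at $z_0$. Its derivative there is $m_n(-\infty,s_*)$, which is bounded. So a subsequence converges to a Herglotz function $M$, meromorphic in $D_*=\C\setminus(-\infty,\lim_k\la_k(s_*)]$. Let $\mathsf C,\mathsf S$ be the solutions of \eqref{str} with Cauchy data $(1,0)$ and $(0,1)$ at $s_*$. They are entire in $z$, and
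\[
u_n(s,z)/u_n(s_*,z)\to u(s,z):=\mathsf C(s,z)+M(z)\mathsf S(s,z)
\]
locally uniformly for $s<0$ and $z\in D_*\setminus\{\la_k(s_*)\}$. The $s$-derivatives converge at non-atoms, and $u(s,z_0)=1$.

By the argument principle, the divisor of $u(s,\cdot)$ in $D_*$ is $\sum[\la_k(s)]-\sum[\la_k(s_*)]$. In particular the $\la_k(s)$ do not accumulate in $D_*$. Letting $s\uparrow0$ shows that $\lim_k\la_k(s_*)=\xi_\infty$, so $D_*=D$. Multiply $u$ by an analytic function of $z\in D$, real on the real axis, with simple zeros exactly at the $\la_k(s_*)$. The product $\psi$ satisfies (a) and (b). By Hurwitz's theorem, $\max(\la_k,\xi_\infty)$ is continuous on $(-\infty,0)$.

If $\psi(\cdot,z)\equiv0$, then some $\la_k$ is constant on $I$. For $k\ge2$ this would force $A=0$ and $B=1$ on $I$, contrary to $\la_2(-1)=\xi_*$. At a zero of a nontrivial solution of \eqref{str}, the one-sided derivatives are equal and nonzero. So for $k\ge2$, implicit differentiation gives $\la_k'=-(\psi_s/\psi_z)(s,\la_k(s))>0$. This function is continuous and locally of bounded variation, which proves (c).

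Let $\xi_\infty=0$. We have shown that $A=0$ at every non-atom, hence on $I$. If $s_->-\infty$, continuity gives $B(s_-+)=0$. Suppose that $s_-=-\infty$ and $\la_2(-\infty)>0$. Choose $\sigma_2<\sigma_3$ and $x$ with $\la_3(\sigma_3)<x<\la_2(-\infty)$, and define $\sigma_1=\sigma_1(n)$ by $\la_2^n(\sigma_1)=x$. Then $\sigma_1\to-\infty$, and Lemma~\ref{loc} gives $\la_2(\sigma_2)\ge\la_2(\sigma_3)$. This contradicts (c), and (d) follows.
\end{proof}

\subsection{The Airy and Bessel Functions}

\begin{prop}\label{AB}
If $L$ is the identity and $\xi_\infty=-\infty$, the limit is of type {\rm I} or {\rm II}.
\end{prop}

\begin{proof}
The residue of $M_s$ at $\la_k(s)$ is $-\la_k'(s)$. Hence
\begin{equation}\label{Ms}
M_s(z)=d(s)(z-z_0)+\sum_k\la_k'(s)\Big(\frac1{\la_k(s)-z}-\frac1{\la_k(s)-z_0}\Big),
\end{equation}
with $d(s)\ge0$. As $z\to+\infty$ the sum is positive, while $\mathsf C$ and $\mathsf S$ are $O(e^{C\sqrt z})$ on compact intervals. Thus $\int M_s(z)\,ds=O(\sqrt z)$ over such intervals, and $d=0$ almost everywhere.

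If $B$ is not constant, convergence of \eqref{Ms} gives $\sum(1+|\xi_k|)^{-1}<\infty$. We then let $f$ be the product of genus $0$ with zeros $\xi_k$. If $B$ is constant, then $\sum(1+\xi_k^2)^{-1}<\infty$, and we use factors of genus $1$. Put $w=(z-A(s))/B(s)$. In both cases
\[
\partial_z\partial_s\log f(w)=\sum_k\frac{\la_k'}{(\la_k-z)^2}=\partial_zM_s(z)
\]
for almost every $s$. It follows that $c(s)f(w)$ solves \eqref{str} for $z>\xi_1$, where $1/c(s)=f((z_0-A(s))/B(s))$.

Write $\al=A'/B$ and $\bt=B'/B$. They do not vanish together, and $w_s=-(\al+\bt w)$. Differentiating twice, we get for almost every $s$
\begin{multline}\label{ode}
(\al+\bt w)^2f''+\big[(\bt-2c'/c)(\al+\bt w)-\al'-\bt'w\big]f'\\
=\big[(A+Bw-z_0)m'-c''/c\big]f .
\end{multline}
Since $f$ has infinitely many zeros, $f'/f$ is not rational. So $f$ satisfies only one monic second-order equation with rational coefficients. If $\bt=0$, these coefficients have no pole. If $\bt\ne0$, they vanish at infinity and are not both zero, so their only pole is $-\al/\bt$ and it is present. The ratio $\al:\bt$ is therefore independent of $s$. In particular $\al'+\bt'w$ is a multiple of $\al+\bt w$.

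If $\bt=0$, then \eqref{ode} reads $f''+c_1f'=(c_2w+c_3)f$ with $c_2\ge0$. Here $c_2>0$, because the zeros are infinite in number and bounded above. So $e^{c_1w/2}f$ solves an Airy equation. Since $f'/f$ decreases on $(\xi_1,\infty)$, it is the recessive solution. This is type I.

If $\bt\ne0$, translate $w$ so that $\al=0$. Then $\la_k'=B'\xi_k\ge0$ for all $k$, so $\xi_k\le0$. Thus $f$ is a multiple of $w^j\sum f_lw^l$, with $j\in\{0,1\}$ and $f_l>0$. Now \eqref{ode} reads $w^2f''+c_1wf'=(c_2w+c_3)f$. Comparing coefficients gives $l(l+\nu)f_l=c_2f_{l-1}$ for some real $\nu$. Positivity forces $c_2>0$ and $\nu>-1$. This is type II.
\end{proof}

\subsection{The Macdonald Function}

\begin{prop}\label{Mac}
If $L$ is the identity and $\xi_\infty$ is finite, the limit is of type {\rm III}.
\end{prop}

\begin{proof}
Translate so that $\xi_\infty=0$, and use $t=\log B(s)$ as the coordinate on $I$. Only large negative $t$ will be needed. For $z>0$, the zeros of $\psi(\cdot,z)$ are the points where $e^t\xi_k=z$. With $d_k=\log(\xi_k/\xi_{k+1})$ we therefore have
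\begin{equation}\label{conj}
t\text{ and }t+d_k\text{ are consecutive zeros of a solution with }z=e^t\xi_k .
\end{equation}
By Sturm comparison, $d_k$ decreases to a limit $T$. By continuity in $z$, we have $T>0$, and $t,t+T$ are consecutive zeros of a solution with $z=0$.

Take real solutions $u_1,u_2$ for $z=0$ with Wronskian $1$, and write $u_1+iu_2=re^{i\theta}$. Then $\theta(t+T)=\theta(t)+\pi$. The substitution $v=\psi/r$ turns \eqref{str} into
\begin{equation}\label{th}
v_{\theta\theta}+v=zv\rho,
\end{equation}
where $\rho$ is the image of the measure $r^2m$.

\emph{Step 1: $\theta(t)$ is analytic and $\theta'>0$.}
In the notation of the proof of Lemma~\ref{string},
\[
M(e^t\xi_k)=-(\mathsf C/\mathsf S)(s,e^t\xi_k)\to-(\mathsf C/\mathsf S)(s,0),
\]
and the limit is a M\"obius function of $\tan\theta(t)$. The positive poles of the Herglotz functions $z\mapsto M(\xi_kz)$ approach the discrete set $B(s_*)e^{T\Z}$. So a subsequence converges to a nonconstant Herglotz function, meromorphic on $(0,\infty)$, whose value at $e^t$ is the limit above. The assertion follows.

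\emph{Step 2: $\rho$ has an analytic density, and $\rho(\theta+\pi)=e^{-T}\rho(\theta)$.}
By variation of constants, the zero following $\theta$ of a solution of \eqref{th} is $\theta+\pi+zR(\theta)+O(z^2)$, where
\[
R(\theta)=\int_\theta^{\theta+\pi}\sin^2(\phi-\theta)\,\rho(d\phi).
\]
By \eqref{conj}, $\theta'(t)(d_k-T)/\xi_k\to e^tR(\theta(t))$. Hence $R(\theta(t))$ is a constant multiple of $e^{-t}\theta'(t)$. So $R$ is analytic and $R(\theta+\pi)=e^{-T}R(\theta)$. As distributions,
\[
R'''+4R'=2\big(\rho(\cdot+\pi)-\rho\big).
\]
Thus $\rho=\rho_0+\rho_1$, where $\rho_0=(R'''+4R')/(2e^{-T}-2)$ has the required properties and $\rho_1$ is a $\pi$-periodic signed measure.

Apply \eqref{conj} with $k=1$ at $t-jT$, for $j=0,1,2$. It shows that the forms
\[
\int(v'^2-v^2)\,d\theta+e^t\xi_1\int v^2\,(\rho_0+e^{-jT}\rho_1)
\]
on $H^1_0(\theta(t),\theta(t+d_1))$ are nonnegative, and that each has a positive null function. The middle form is a proper convex combination of the other two. So its null function is null for all three, and solves all three differential equations. Subtracting two of them gives $\rho_1=0$.

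\emph{Step 3: the normal form has constant coefficients $V,W$.}
The function $y=v/\sqrt{\theta'}$ satisfies
\begin{equation}\label{VW}
y_{tt}+\big(V(t)-ze^{-t}W(t)\big)y=0,
\end{equation}
where $V$ and $W\ge0$ are analytic and $T$-periodic. We have $W\not\equiv0$, since $\psi(\cdot,z)$ has a first zero in $t$.

Let $t^+(t,z)$ be the zero following $t$. The function $t^+(t,e^t\zeta)-t$ is analytic at $\zeta=0$ and equals $d_k$ at $\zeta=\xi_k$. It is therefore a function $d(\zeta)$ independent of $t$, with $d(0)=T$. Put $Z=Z(\zeta)=\zeta e^{-d(\zeta)}$.

A quotient of two solutions takes the same value at $t$ and at $t^+=t+d(ze^{-t})$. Its Schwarzian derivative is twice the coefficient in \eqref{VW}. The chain rule for Schwarzians gives
\begin{equation}\label{schw}
\big[V(t+d)-ZW(t+d)\big](\zeta Z'/Z)^2+\Sigma(\zeta)=V(t)-\zeta W(t),
\end{equation}
where $\Sigma=\frac12\{t^+,t\}$ depends only on $\zeta=ze^{-t}$. For $\omega\in(2\pi/T)\Z\setminus\{0\}$, let $\ell(\zeta)=V_\omega-\zeta W_\omega$ be the Fourier coefficient of the right side. Then
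\begin{equation}\label{four}
\ell(Z)e^{i\omega d}(\zeta Z'/Z)^2=\ell(\zeta).
\end{equation}
If $V_\omega=0$, the linear terms give $e^{-T}W_\omega=W_\omega$, so $W_\omega=0$.

Suppose that $V_\omega\ne0$. Differentiate the argument of \eqref{four}, and divide by the square root of its modulus. This shows that
\[
H(\zeta)=|\ell(\zeta)|^{-1/2}\big(\omega-\im(\zeta\ell'(\zeta)/\ell(\zeta))\big)
\]
satisfies $H(Z(\zeta))=H(\zeta)$ for small real $\zeta$. The iterates of $Z$ tend to $0$, so $H$ is a nonzero constant. It stays constant along a real half-line from $0$ on which $\ell\ne0$. If $W_\omega\ne0$ it would tend to $0$ there, so $W_\omega=0$. Now \eqref{four} forces $d\equiv T$, and then \eqref{schw} gives $W\equiv0$, a contradiction. Hence $V=\pi^2/T^2$, and $W$ is a positive constant.

\emph{Step 4: identification.}
Equation \eqref{VW} is now the modified Bessel equation of order $i\nu$, with $\nu=2\pi/T$, in the variable $2\sqrt{Wz}\,e^{-t/2}$. For $z\in\Hp$, the function $\im(y_t\bar y)$ is nonnegative by Lemma~\ref{string}(b), and its derivative is $We^{-t}|y|^2\im z$. So $e^{-t}|y|^2$ is integrable at $-\infty$, and $y$ is a multiple of $K_{i\nu}$. By continuity this also holds for $z>0$. Taking $z$ small, we see that the $\xi_k$ are exactly the positive zeros of $x\mapsto K_{i\nu}(2\sqrt{Wx})$.
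\end{proof}

\subsection{The Functional Equation}\label{fe}

From now on $L$ is not the identity. Fix $z_0>L\xi_1$, and put
\[
\pi_n=\frac{p_{n+1}(g_nz_0)}{p_n(g_nz_0)},\qquad Q_n(z)=\frac{p_{n+1}(g_nz)}{\pi_np_n(g_nz)} .
\]
For large $n$ we have $\pi_n>0$, and $Q=Q_n$ has the usual exponential representation
\begin{equation}\label{exp}
Q(z)=\exp\int_{-\infty}^{z_0}\chi(x)\Big(\frac1{x-z}-\frac1{x-z_0}\Big)dx,\qquad 0\le\chi\le1,
\end{equation}
where $\chi$ is the indicator function of $\{Q<0\}$. By weak-$*$ compactness, $\{Q_n\}$ is precompact. Every limit has the form \eqref{exp}, and on $(\xi_\infty,z_0)$ its $\chi$ is the indicator function of $\bigcup(\xi_k,L\xi_k)$. So every limit is a Herglotz function, meromorphic in $D$, with divisor $\sum[L\xi_k]-\sum[\xi_k]$. It has a zero at $L\xi_1$, or at $L\xi_2$ if $L\xi_1=\xi_1$.

The recurrence \eqref{rec} becomes
\begin{equation}\label{ric}
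Q_n(z)+\frac{\al_n}{Q_{n-1}(g_{n-1}^{-1}g_nz)}=\rho_nz+\bt_n,
\end{equation}
where $\al_n,\rho_n>0$ and
\begin{equation}\label{coef}
\frac{b_n-A_n}{B_n}=-\frac{\bt_n}{\rho_n},\qquad \frac{a_n^2}{B_nB_{n-1}}=\frac{\al_n}{\rho_n\rho_{n-1}} .
\end{equation}
The triples $(\al_n,\rho_n,\bt_n)$ are bounded. Otherwise, dividing \eqref{ric} by their norms, we would get a nontrivial relation $\al/Q(Lz)=\rho z+\bt$. This is impossible because $Q$ has a zero.

\begin{prop}\label{disc}
If $L$ is a nontrivial translation, the limit is of type {\rm IV}, with $a=\lim a_n/(\delta B_n)$. If $\kappa=q<1$, it is of type {\rm V}.
\end{prop}

\begin{proof}
In both cases \eqref{inter} gives $\xi_\infty=-\infty$. Thus $\chi$ is determined, and $Q_n$ converges to a function $Q$. By linear independence the triples converge too, and
\begin{equation}\label{lim}
Q(z)+\al/Q(Lz)=\rho z+\bt,\qquad \al,\rho\ge0 .
\end{equation}

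In the first case $\delta>0$, and we rescale so that $Lz=z+1$. Suppose that $\rho=0$. Then $\al>0$, and $Q(z)$ is a M\"obius function of $Q(z+1)$. Since $Q$ is injective on $(\xi_1,\infty)$, it is injective on $\R$. But \eqref{lim} gives a pole at $\xi_1$, so $\xi_2+1<\xi_1$, and $Q$ vanishes at both $\xi_1+1$ and $\xi_2+1$. Hence $\rho>0$.

After a translation, $\Pi=Q/\rho$ satisfies $\Pi(z)=z-a^2/\Pi(z+1)$, with $a^2=\al/\rho^2$. As $\Pi$ is positive and increasing for large $z$, it tends to infinity. The series $f$ in IV satisfies $f(z-1)+a^2f(z+1)=zf(z)$. So $\Pi_0(z)=f(z-1)/f(z)\sim z$ solves the same equation as $\Pi$. Iterating
\[
(\Pi-\Pi_0)(z)=a^2\,\frac{\Pi-\Pi_0}{\Pi\,\Pi_0}(z+1)
\]
gives $\Pi=\Pi_0$. The difference between $\sum[\xi_k]$ and the divisor of $f$ is then $1$-periodic. It vanishes in a right half-plane, so it is zero.

In the second case translate so that $Lz=qz$. Then $\xi_1\le0$ and $\xi_{k+1}\le\xi_k/q$. The product of genus $0$ with these zeros is $f(z)=z^j\sum f_lz^l$, with $f_l>0$, and $Q$ is a positive multiple of $f(z/q)/f(z)$. Comparing coefficients in \eqref{lim} gives
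\[
(c_1q^{-l}+c_2q^l-\bt)f_l=\rho f_{l-1},\qquad c_1>0,\quad c_2\ge0 .
\]
From $l=0$ we get $\bt=c_1+c_2$. The bracket is then $c_1q^{-l}(1-q^l)(1-cq^l)$, with $c=c_2/c_1$. Positivity forces $\rho>0$ and $cq<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions \ref{AB}, \ref{Mac} and \ref{disc} cover $\kappa\le1$. If $\kappa>1$, then \eqref{H2} gives $A_n/B_n\to\delta/(\kappa-1)$. So we may take $A_n=0$ and apply Theorem~\ref{expo}, which is proved next. The converse assertion is proved in Section~\ref{ex}.
\end{proof}

\section{Proof of Theorem~\ref{expo}}

We begin with (ii) and keep the notation of Section~\ref{fe}. Now $Lz=z/q$ and $0<\xi_{k+1}\le q\xi_k$. The function $\chi$ in \eqref{exp} is unknown on the negative axis.

\subsection{Limits of the Recurrence}

A \emph{chain} is a limit of the shifted sequences $(Q_{n+j},\al_{n+j},\rho_{n+j},\bt_{n+j})_{j\in\Z}$ along a subsequence $n\to\infty$. We write it as $(Q_j,\al_j,\rho_j,\bt_j)_{j\in\Z}$. The chains form a compact shift-invariant set, and each satisfies
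\begin{equation}\label{chain}
Q_j(z)+\frac{\al_j}{Q_{j-1}(z/q)}=v_j(z):=\rho_jz+\bt_j .
\end{equation}
By \eqref{coef}, the first alternative in (ii) follows from the statement
\begin{equation}\label{goal}
\rho_0>0,\text{ and }\frac{\bt_0}{\rho_0},\ \frac{\al_1}{\rho_0\rho_1}\text{ are the same for all chains.}
\end{equation}

Suppose that $\xi_{k+1}=q\xi_k$ for some $k$, and take the least such $k$. At $z=\xi_k$, the function $Q_j(z)$ is regular and $Q_{j-1}(z/q)$ vanishes. So $\al_j=0$, and $Q_j=v_j=(z-\xi_1/q)/(z_0-\xi_1/q)$. Thus \eqref{goal} holds.

We may therefore assume that $\xi_{k+1}<q\xi_k$ for all $k$. Every $Q_j$ then has zeros $\xi_k/q$ and poles $\xi_k$ in $D$. So $\al_j>0$, and by compactness $\al_j\asymp1$. Here and below, implied constants are uniform in the chain and in $j,k$.

Let $\psi_0$ be analytic in $D$ and positive on $(\xi_1,\infty)$, with simple zeros exactly at the $\xi_k$. Define $\psi_{j+1}(z)=Q_j(q^jz)\psi_j(z)$ for $j\in\Z$. The zeros of $\psi_j$ are the points $q^{-j}\xi_k$, and
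\begin{equation}\label{lin}
\psi_{j+1}+\al_j\psi_{j-1}=v_j(q^jz)\psi_j .
\end{equation}
For $z>0$ outside a countable set, the number of sign changes in $\psi_0(z),\dots,\psi_l(z)$ is the number of $\xi_k$ in $(q^lz,z)$.

We use the discrete Sturm theorem \cite[Chapter 4]{Te} in the following form. If $z\le z'$, then on any block of indices, a nowhere vanishing real solution of \eqref{lin} for $z$ has at most one sign change fewer than such a solution for $z'$.

\begin{lem}\label{basic}
The ratios $\xi_k/\xi_{k+1}$ are bounded. There are $l$ and $c>0$ such that among any $l$ consecutive $\rho_j$, one is at least $c$.
\end{lem}

\begin{proof}
Choose $z'$ and $l$ so that $(q^lz',z')$ contains two of the $\xi_k$. By Sturm's theorem, $(q^lz,z)$ contains at least one for almost every $z\in(0,z')$. This proves the first assertion.

If the second fails, some chain has all $\rho_j=0$, and \eqref{lin} does not depend on $z$. On the negative integers, $\psi_j(z)$ has no sign change for $z>\xi_1$, and has many for small $z$. This contradicts Sturm's theorem.
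\end{proof}

We say that the chains are \emph{elliptic} if there is a compact set $K\subset\Hp$ with $Q_j(iy)\in K$ for all chains, all $j$, and $0<y\le1$.

\begin{lem}\label{nonell}
If the chains are not elliptic, then \eqref{goal} or the second alternative of Theorem~\ref{expo}{\rm(ii)} holds.
\end{lem}

\begin{proof}
There are chains converging to a chain $\mathcal C$, and numbers $y_n\to0$, such that their functions $Q_0^{(n)}(y_nz)$ tend in $\Hp$ to a constant $c_0\in\R\cup\{\infty\}$. By \eqref{chain}, $Q_j^{(n)}(y_nz)\to c_j$ for every $j$. Here $c_j=\bt_j-\al_j/c_{j-1}$, with the coefficients of $\mathcal C$.

\emph{Case 1: some $c_j$ is finite and nonzero.}
By \eqref{exp},
\begin{equation}\label{arg}
\arg Q(iy)=\int\chi(x)\frac{y\,dx}{x^2+y^2}.
\end{equation}
For $y\le1$ this is bounded below, by Lemma~\ref{basic}. So $\arg Q_j^{(n)}(iy_n)\to\pi$, and the intervals $(\xi_k,\xi_k/q)$ asymptotically fill the positive axis on the scale $y_n$. Thus for each $l$ there is an open set of $z$ for which $(q^lz,z)$ contains at least $l-2$ of the $\xi_k$.

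Take any chain, and a nowhere vanishing solution of \eqref{lin} for $z=0$. By Sturm's theorem and shift invariance, it fails to change sign at most three times. So it alternates for $j\le j_0$, say.

Fix $j<j_0$, and for large $l$ let $\phi$ be a nonzero solution of \eqref{lin} with $\phi_{-l}=0$. Then $R_l(z)=\phi_{j+1}/\phi_j$ is a rational Herglotz function. Comparison with the alternating solution shows that $R_l$ is finite and negative for $z\le0$.

For $q^jz\ge z_0$, reduction of order shows that $\phi_i/\psi_i$ is proportional to $\sum_{n=-l}^{i-1}\Delta_n$. Here $\Delta_n>0$ does not depend on $l$, and
\[
\Delta_{n-1}/\Delta_n=Q_n(q^nz)Q_{n-1}(q^{n-1}z)/\al_n .
\]
For $x\ge z_0$ we have $Q_n(x)\ge\max(1,\rho_nx-C)$. So Lemma~\ref{basic} gives $\Delta_n\to\infty$ as $n\to-\infty$. Hence $R_l(z)\to Q_j(q^jz)$, first on a half-line and then in $\Hp$.

It follows that $Q_j$ has $\chi=1$ on the negative axis. So $Q_j$ is the same function for all $j<j_0$ and all chains. Now $Q_{j-1}$ determines $v_j/\al_j$, by \eqref{chain} at $\xi_1/q$ and $\xi_2/q$. It then determines $\al_j$ and $Q_j$, since $Q_j(z_0)=1$. So there is only one chain, and it is constant. By Lemma~\ref{basic}, \eqref{goal} holds.

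\emph{Case 2: the $c_j$ alternate between $0$ and $\infty$.}
After a shift, $\bt_j=0$ for all odd $j$ in $\mathcal C$. In every chain, \eqref{chain} gives
\begin{equation}\label{vals}
Q_j(q\xi_k)=v_j(q\xi_k),\qquad \frac{\al_j}{Q_{j-1}(\xi_{k+1}/q^2)}=v_j(\xi_{k+1}/q).
\end{equation}
The sign of $Q_j(q\xi_k)$ depends only on $k$. If $\rho_1=0$ in $\mathcal C$, every $v_j$ would vanish identically, contrary to Lemma~\ref{basic}. So this sign is positive. Hence $\bt_j\ge0$ in all chains, and
\[
\epsilon_k:=\log(q^2\xi_k/\xi_{k+1})>0 .
\]

Put $X_j=|Q_j(i\xi_k)|$. By \eqref{exp} and Lemma~\ref{basic},
\[
Q_j(x)\asymp X_j\,\frac{x-\xi_{k+1}/q}{\xi_k-x}\qquad(\xi_{k+1}/q<x<\xi_k).
\]
So \eqref{vals} gives $X_j\epsilon_k\asymp v_j(\xi_k)\asymp\epsilon_k/X_{j-1}$. Equivalently,
\begin{equation}\label{sizes}
\epsilon_k^2\asymp v_j(\xi_k)v_{j+1}(\xi_k),\qquad X_j^2\asymp v_j(\xi_k)/v_{j+1}(\xi_k).
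\end{equation}
Suppose that $\bt_0=0$ in $\mathcal C$. Then $\epsilon_k\asymp\xi_k$, so in all chains $\bt_j=0$, $\rho_j\asymp1$ and $X_j\asymp1$. Since $\epsilon_k>0$, the argument \eqref{arg} stays away from $\pi$ as well as from $0$. The chains would then be elliptic.

Therefore $\bt_0>0$ and $\epsilon_k^2\asymp\xi_k$. In $\mathcal C$, \eqref{sizes} gives $\bt_j\asymp1$ and $X_j\asymp\xi_k^{-1/2}$ for even $j$. For odd $j$ it gives $\rho_j\asymp1$ and $X_j\asymp\xi_k^{1/2}$.

Let $f(z)=\prod(1-\xi_k/z)$ and $Q_+(z)=f(qz)/f(z)$. Write
\[
Q_j=Q_+G_j\quad(j\text{ even}),\qquad Q_j=zQ_+/G_j\quad(j\text{ odd}).
\]
Up to a factor $\asymp1$, each $G_j$ has the form \eqref{exp} with $\chi$ supported in $(-\infty,0]$. So $G_j$ is positive and nondecreasing on $(0,\infty)$, with $G_j(z_0)\asymp1$ and $|G_j(iy)|\asymp G_j(y)$. The estimates for $X_j$ give $G_j(\xi_k)G_{j+1}(\xi_k)\asymp1$. Hence the functions $\gamma_j=\log(G_j/G_j(0+))$ are uniformly bounded on $(0,z_0]$.

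By \eqref{chain}, $Q_j(z)Q_{j-1}(z/q)\to-\al_j$ as $z\to\xi_k$. Thus $(-1)^j(\gamma_j(\xi_k)-\gamma_{j-1}(\xi_k/q))$ is a function of $j$ plus a function of $k$. It tends to $0$ as $k\to\infty$, so it does not depend on $j$. Taking $k=1$ and summing gives
\[
\sum_{j=1}^{2n}\big(\gamma_j(\xi_1/q)-\gamma_j(\xi_1)\big)=\gamma_{2n}(\xi_1/q)-\gamma_0(\xi_1/q)=O(1).
\]
The terms are nonnegative, so they tend to $0$. Hence some limit of even shifts of $\mathcal C$ has all $G_j$ constant.

In this chain $Q_0$ is bounded at $+\infty$, so $\rho_0=0<\bt_0$. By \eqref{coef}, $\liminf b_n/B_n=-\infty$. Equation \eqref{chain} for $j=1$ becomes
\[
f(qz)=f(z)-\gamma z^{-1}f(z/q),\qquad\gamma>0 .
\]
By \eqref{Aq}, $f(z)=A_q(\gamma/z)$.
\end{proof}

\subsection{The Elliptic Case}

\begin{lem}\label{ell}
If the chains are elliptic, then \eqref{goal} holds.
\end{lem}

\begin{proof}
\emph{Step 1: phase functions.}
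Let matrices act by M\"obius transformations, and put
\[
T_j(z)=\al_j^{-1/2}\begin{pmatrix}v_j(q^jz)&-\al_j\\1&0\end{pmatrix},\qquad U_0=I,\quad U_j=T_j(0)U_{j-1}\quad(j\in\Z).
\]
Then $T_j(z)$ sends $Q_{j-1}(q^{j-1}z)$ to $Q_j(q^jz)$. Letting $z=iy\to0$ shows that $U_jK$ meets $K$. So the $U_j$ are uniformly bounded in $SL_2(\R)$. Since $U_j^{-1}T_j(z)U_{j-1}=I+O(q^j|z|)$, the limits
\[
W_j(z)=\lim_{n\to\infty}U_n^{-1}T_n(z)\cdots T_{j+1}(z)
\]
exist and are entire. They satisfy $W_{j-1}=W_jT_j$, and $W_j(q^{-j}\zeta)$ is locally bounded in $\zeta$, uniformly in $j$. Define
\[
N(z)=W_j(z)[Q_j(q^jz)],\qquad w_j(z)=W_j(z)[\infty].
\]

The function $N$ is independent of $j$ and meromorphic in $D$. In $\Hp$ it equals $\lim U_n^{-1}[Q_n(q^nz)]$. So it is a Herglotz function, and $N(iy)$ stays in a compact subset of $\Hp$ for all $y>0$. Each $w_j$ is either constant or a Herglotz function meromorphic in $\C$. From $W_{j-1}=W_jT_j$ we get
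\begin{equation}\label{blocks}
\begin{aligned}
w_{j-1}(z)=w_{j+1}(z)&\iff v_j(q^jz)=0,\\
w_{j-1}(z)=w_{j+2}(z)&\iff v_j(q^jz)v_{j+1}(q^{j+1}z)=\al_{j+1}.
\end{aligned}
\end{equation}

Write $N(e^s)=\tan\Phi(s)$ and $w_j(z)=\tan\vartheta_j(z)$, with $\Phi$ and $\vartheta_j$ real-analytic on $\R$. Put
\[
h=\log(1/q),\quad \tau_k=-\log\xi_k,\quad \theta_j=\vartheta_j(0),\quad \eta_j(\zeta)=\vartheta_j(q^{-j}\zeta)-\theta_j .
\]
The functions $N(q^{-j}\zeta)=W_j(q^{-j}\zeta)[Q_j(\zeta)]$ form a normal family of meromorphic functions on $D$. All its limits are nonconstant Herglotz functions. Hence $\Phi'\asymp1$, and each derivative of $\Phi$ is bounded on $\R$. Each derivative of $\eta_j$ is bounded on $[0,\xi_1]$, uniformly in $j$.

The difference $\Phi(\log z)-\vartheta_j(z)$ lies in $\pi\Z$ exactly at the poles $z=q^{-j}\xi_k$ of $Q_j(q^jz)$. It crosses $\pi\Z$ upward there, because $W_j(z)$ preserves the orientation of $\R\cup\{\infty\}$. So the branches $\vartheta_j$ can be chosen with
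\begin{equation}\label{phase}
\Phi(jh-\tau_k)=\theta_j-k\pi+\eta_j(\xi_k)\qquad(j\in\Z,\ k\ge1).
\end{equation}
For fixed integers $p,r$, this gives as $k\to\infty$
\begin{equation}\label{diff}
\Phi((j+r)h-\tau_{k+p})-\Phi(jh-\tau_k)=\theta_{j+r}-\theta_j-p\pi+O(\xi_k).
\end{equation}

Take a second chain, mark its data with tildes, and put $R=\tilde\Phi\circ\Phi^{-1}$. This is an analytic diffeomorphism of $\R$. By \eqref{phase},
\begin{equation}\label{R}
R(\vartheta_j(z)-k\pi)=\tilde\vartheta_j(z)-k\pi\qquad\text{at }z=q^{-j}\xi_k .
\end{equation}
In Steps 2 and 3 we prove that for some integer $p\ge1$,
\begin{equation}\label{per}
R(x+p\pi)=R(x)+p\pi\qquad(x\in\R).
\end{equation}

\emph{Step 2: the nonresonant case.}
Suppose that there are no $p,r\ge1$ with $\tau_{k+p}-\tau_k\to rh$. By \eqref{diff}, for each $r\ge1$ the distance from $\theta_{j+r}-\theta_j$ to $\pi\Z$ is bounded below, uniformly in $j$. By the pigeonhole principle, $\theta_j$ has infinitely many limit points modulo $\pi$ as $j\to+\infty$.

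Let $x\in[0,\pi]$ be one of them, so that $\theta_j-k_j\pi\to x$ along a subsequence. Then $k_j\to\infty$, since $\theta_j\to\infty$ by \eqref{phase}. Using \eqref{R} with $k=k_j$ and $k=k_j+1$, we get $R(x)-R(x-\pi)=\pi$. By analyticity, \eqref{per} holds with $p=1$.

\emph{Step 3: the resonant case.}
Suppose that $\tau_{k+p}-\tau_k\to rh$. We show that $\Phi(s+rh)=\Phi(s)+p\pi$ for every chain, which implies \eqref{per}.

By \eqref{diff}, $\theta_{j+r}=\theta_j+p\pi$ and $\tau_{k+p}-\tau_k-rh=O(\xi_k)$. Put $\zeta_l=\xi_{lp}$. Then $lrh-\tau_{lp}=s_*+\delta_l$, with $s_*$ constant and $\delta_l=O(\zeta_l)$. By Lemma~\ref{basic} and \eqref{blocks}, some $w_{j_0}$ is nonconstant, so $\eta_{j_0}'(0)>0$. Define
\[
\phi_i(x)=\Phi((j_0+ir)h+s_*+x)-\theta_{j_0}-ip\pi,\qquad \gamma_i=\eta_{j_0+ir}.
\]
Equation \eqref{phase} becomes
\begin{equation}\label{res}
\phi_i(\delta_l)=\gamma_{i+l}(\zeta_l)\qquad(i\in\Z,\ l\ge1).
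\end{equation}
Letting $l\to\infty$ gives $\phi_i(0)=0$. Taking $i=-l$ gives $e_l:=\delta_l/\zeta_l\asymp1$ for large $l$.

Let $\phi_{i,\mu}$ and $\gamma_{i,\mu}$ be the Taylor coefficients of order $\mu$ at $0$. We prove by induction on $\mu$ that they do not depend on $i$. All error terms below are uniform in $i$ as $l\to\infty$.

For $\mu=1$, \eqref{res} gives $\phi_{i,1}e_l=\gamma_{i+l,1}+o(1)$. Comparing the pairs $(i+1,l)$ and $(i,l+1)$, we get $\phi_{i+1,1}/\phi_{i,1}=\lim e_{l+1}/e_l$. Since $\phi_{i,1}\asymp1$ on $\Z$, this constant ratio is $1$. It follows that $\gamma_{i,1}$ is constant too, and that $e_l\to e_\infty>0$.

If the assertion holds for all orders below $\mu$, then \eqref{res} gives
\[
\phi_{i,\mu}e_\infty^\mu-\gamma_{i+l,\mu}=E_l+o(1),
\]
with $E_l$ independent of $i$. The same comparison shows that $\phi_{i+1,\mu}-\phi_{i,\mu}$ is independent of $i$. By boundedness it is zero, and then $\gamma_{i,\mu}$ is constant as well. This completes the induction. Thus $\phi_1=\phi_0$, as required.

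\emph{Step 4: continuation through the origin.}
Fix $j$ and $k$. By \eqref{per}, the identity in \eqref{R} holds at all the points $z=q^{-j}\xi_{k+lp}$, $l\ge0$. These accumulate at $0$, and both sides are analytic on $\R$. So the identity holds for \emph{all real} $z$, including negative $z$.

Since $R$ is injective, for real $z$ we have $w_i(z)=w_j(z)$ if and only if $\tilde w_i(z)=\tilde w_j(z)$. By \eqref{blocks}, the real zero sets of $v_0(z)$ and of $v_0(z)v_1(qz)-\al_1$ are the same for all chains. Some chain has $\rho_0>0$, so the first set is a single point. Hence $\rho_j>0$ always, and $\bt_j/\rho_j$ is a constant. The second polynomial is then a quadratic with real roots, and these determine $\al_1/(\rho_0\rho_1)$. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expo}]
Part (ii) follows from Lemmas \ref{nonell} and \ref{ell}.

For (i), let $J_n$ be the $n\times n$ Jacobi matrix, with its indices reversed and divided by $B_n$. For $q<q_1<1$ we have $B_{n-j}/B_n\le Cq_1^j$. So $J_n$ converges in trace norm to the Jacobi matrix $J$ with diagonal $bq^j$ and off-diagonal $aq^j$, $j\ge1$. Therefore
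\[
(B_nz)^{-n}p_n(B_nz)=\det(I-J_n/z)\to\det(I-J/z)
\]
locally uniformly in $\overline\C\setminus\{0\}$. Passing to the limit in \eqref{rec} shows that $\det(I-wJ)$ satisfies \eqref{F}.

Finally, $J=\Delta^{1/2}J_0\Delta^{1/2}$, where $\Delta=\operatorname{diag}(q^j)$ and $J_0$ has constant diagonal $b$ and off-diagonal $a/\sqrt q$. So $J$ has infinitely many positive eigenvalues if $b+2a/\sqrt q>0$, and none otherwise. They are simple, which gives the last assertion of (i).
\end{proof}

\section{Examples}\label{ex}

It remains to show that all types occur. Hermite polynomials give type I, and Jacobi polynomials give type II for every $\nu>-1$ \cite[Theorems 8.22.9 and 8.1.1]{Sz}. Theorem~\ref{expo}(i), with $a_n=(a+1/n)q^{-n}$ and $b_n=bq^{-n}$, gives type VI.

\emph{Type III.}
Let $t_{-1}=0$ and $t_j-t_{j-1}=\ell_j=1/(\nu(j+1))$. Put $\mu=\sum_{j\ge0}\ell_je^{-t_j}\delta_{t_j}$, and solve
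\[
y''+\tfrac14\nu^2y=xy\mu,\qquad y(0)=0,\quad y'(0)=1 .
\]
The values $y(t_n)$ are polynomials in $x$. They satisfy a symmetric three-term recurrence with positive off-diagonal entries $\nu/(2\sin(\nu\ell_j/2))$ and positive weights $\ell_je^{-t_j}$. So they are orthogonal polynomials. On $[t_{j-1},t_j]$ we have
\[
\tfrac14\nu^2\int y^2\le\tfrac12\nu^2\ell_jy(t_j)^2+\tfrac12\int y'^2 .
\]
Integration by parts then gives $y(t_j)y'(t_j+)>0$ as long as $xe^{-t_j}\ge\nu^2/2$. In particular, $y$ has no positive zero in that range.

Now put $x=e^{t_n}z$ with $z>0$, and shift $t$ by $t_n$. After normalization, every limit of these solutions satisfies $y''+(\nu^2/4-ze^{-t})y=0$, with $yy'\ge0$ near $-\infty$. It is therefore a multiple of $K_{i\nu}(2\sqrt z\,e^{-t/2})$. By the oscillation theorem, the numbers $e^{-t_n}x_{n,k}$ tend to the positive zeros of $K_{i\nu}(2\sqrt z)$.

\emph{Type IV.}
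Take $b_n=A_n=n$, $B_n=1$ and $a_n=a+1/n$. The reversed Jacobi matrix minus $n$ is a section of $-\operatorname{diag}(1,2,\dots)$ plus a uniformly bounded, strongly convergent perturbation. The diagonal part has compact inverse, so the resolvents converge in norm. Hence \eqref{H1} holds, and Proposition~\ref{disc} identifies the limit.

\emph{Type V.}
For $0<c<1/q$, use the little $q$-Laguerre polynomials ${}_2\phi_1(q^{-n},0;cq;q,qx)$ \cite[Section 14.20]{KLS}, reflected in the origin. At $x=-q^nz$ they tend to the series in V, by dominated convergence. The limit zeros are distinct by \eqref{inter}.

For $c=0$, take $b_n=-q^n$ and $a_n=q^n/(n+3)$. Multiply the inverse of the reversed Jacobi matrix by $-q^n$. The result is a section of $\Delta^{1/2}(I-E_n)^{-1}\Delta^{1/2}$, where $\|E_n\|\le1/2$ and $E_n\to0$ strongly. It tends to $\Delta$ in norm. So $q^{-n}x_{n,k}\to-q^{-k}$, and these are the zeros of $(-qz;q)_\infty$, which is the series in V for $c=0$.

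\end{document}
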